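\documentclass[twocolumn,english]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hq}{\mathbb{H}}

\begin{document}
\title{Topological Classification of Strongly Stable Quadratic Bosonic Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify quadratic bosonic systems without assuming a positive
Hamiltonian, allowing time-reversal, charge-conjugation, crystalline, and
noncompact squeezing symmetries. We first prove that a system can be deformed
into a direct sum of two single-particle subsystems, with its symmetries and
all its band dispersions fixed, if and only if its spectrum is real. No gap or
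diagonalizability is needed. We then consider strongly stable systems, whose
spectrum stays real under small symmetric perturbations. For any number of
bands and any prescribed gaps, their phases are shown to be exactly the
equivariant homotopy classes of maps from the Brillouin zone to a finite union
of flag manifolds. Among the ten types of symmetry sector, three require a
Krein gap, two require a simple spectrum, and five admit no strongly stable
system. The known table for positive Hamiltonians is recovered as a special
case, and one-dimensional phases protected by stability alone are constructed.
\end{abstract}
\maketitle

\section{Introduction}

The topological phases of gapped free fermions are organized by the
Altland-Zirnbauer (AZ) symmetry classes and by K-theory \cite{AZ,Kitaev}.
Excitation bands of a quadratic bosonic system (QBS) also carry topological
invariants \cite{Shindou,PSB}, although they are obtained from a
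non-Hermitian dynamical matrix. Zhou, Wan, and Xu \cite{ZWX} classified these
bands for positive Hamiltonians with an excitation gap in ten symmetry
classes. Their main step deforms a positive definite Hamiltonian, at fixed
spectrum, into two decoupled single-particle subsystems. Related
classifications are given in Refs.~\cite{Lein,Squaring}.

Positivity is usually lost in driven systems, and several works go beyond it.
The non-Hermitian tables classify bosonic point and line gaps \cite{KSUS}.
Flynn, Cobanera, and Viola mapped each diagonalizable QBS with real spectrum
to a number-conserving one \cite{Flynn}, by a transformation that need not be
continuous in momentum. Chaudhary, Levin, and Clerk \cite{CLC} obtained a
continuous deformation for such systems, which is the result closest to ours.
It flattens the spectrum around a chosen gap and preserves the symmetries that
commute with the particle number. More recently, the gap between bands of
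opposite Krein signature was shown to control correlations \cite{Critical}.
Squeezing symmetries, which can force this Krein gap to vanish
\cite{Decoupling}, were included in a study of zero-frequency boundary modes
that makes no stability assumption \cite{Gardin}.

Two questions are left open. The first is how far the decomposition of
Ref.~\cite{ZWX} extends, since Goldstone modes, exceptional points, and
squeezing symmetries lie outside its proof. The second is what the phases are
when stability has to survive perturbations. The flattening of
Ref.~\cite{CLC} puts bands of opposite signature at the same frequency, where
an arbitrarily weak pairing can cause exponential growth. It therefore does
not decide which systems are connected inside the region of robust stability.

In this paper, we answer both questions. We show that reality of the spectrum
is the only obstruction to the decomposition, and we determine the homotopy
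type of the space of strongly stable systems at fixed band number. Two of our
tools are borrowed. The flow of Sec.~\ref{sec:flow} is the moment-map flow of
invariant theory \cite{Neeman,Schwarz}, which Needham and Shonkwiler used to
retract general matrices onto normal ones \cite{NS}. The criterion of
Sec.~\ref{sec:crit} adapts the centralizer method of Cushman and Kelley
\cite{CK} to our symmetries. It belongs to the Krein-Gelfand-Lidskii theory
\cite{YS}, whose counterpart for compact symmetry groups is studied in
Ref.~\cite{DMM}. We prove the versions that we use.

The paper is organized as follows. Section~\ref{sec:QBS} introduces the model
and its symmetries and derives the decomposition. Section~\ref{sec:top} gives
the classification and the invariants. Section~\ref{sec:exam} presents
examples, and Sec.~\ref{sec:conc} concludes. Two appendices contain the
remaining proofs.

\section{Quadratic bosonic system\label{sec:QBS}}

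\subsection{Model}

Let $\mathcal H=\sum_k\phi^\dagger(k)H(k)\phi(k)$ with
$\phi^\dagger(k)=(\boldsymbol a^\dagger(k),\boldsymbol b(-k))$ and
\begin{equation}
[\phi_i(k),\phi_j^\dagger(k)]=\tau_{ij},\quad
\tau=\mathbb I_N\oplus(-\mathbb I_{N'}).
\end{equation}
The matrix $H(k)$ is Hermitian, of size $n=N+N'$, and continuous on the
Brillouin zone (BZ), which is a torus or a sphere. It need not be positive.
The frequencies are the eigenvalues of the dynamical matrix
\begin{equation}
D=\tau H,\qquad D^\sharp:=\tau D^\dagger\tau=D.
\end{equation}
The pairing terms vanish exactly when $D$ is Hermitian. In that case
$H=h_0\oplus h_0'$ consists of two single-particle subsystems. We use the norm
$\|Y\|^2=\tr Y^\dagger Y$, and its supremum over $k$ for families.

A symmetric system is called \emph{strongly stable} if all symmetric systems
sufficiently close to it have real frequencies at every $k$. We may also
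prescribe excitation gaps. For a set $S\subset\{1,\dots,n-1\}$, possibly
empty, the ordered frequencies are then required to obey
\begin{equation}
\omega_j(k)<\omega_{j+1}(k)\quad\text{for all }k\text{ and }j\in S.
\label{eq:gaps}
\end{equation}
A \emph{phase} is a path component of the space of strongly stable symmetric
systems satisfying Eq.~(\ref{eq:gaps}).

\subsection{Symmetry classification}

A symmetry acting at fixed $k$ is a linear or antilinear operator $g$ with
\begin{equation}
g^\dagger\tau g=\eta_g\tau,\quad g^\dagger Hg=H,\quad\eta_g=\pm1.
\end{equation}
Here the adjoint is taken with respect to
$\mathrm{Re}\langle\cdot,\cdot\rangle$. The condition on $H$ is equivalent to
$gDg^{-1}=\eta_gD$. We allow any group $G$ of such $k$-independent operators
that contains the phase factors and satisfies $G^\dagger=G$. This covers all
groups of unitary and antiunitary operators, and also the groups generated by
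them together with squeezing operators $e^W$, where $W=W^\dagger$ anticommutes
with $\tau$. The admissible dynamical matrices form the real vector space
\begin{equation}
\J=\{D=D^\sharp:\ gDg^{-1}=\eta_gD\ \text{for all }g\in G\}.
\end{equation}
It is closed under odd powers and under double commutators $[[A,B],C]$. It is
also closed under $\dagger$, because $G^\dagger=G$ and
$\eta_{g^\dagger}=\eta_g$. Hence $\J=\J_0\oplus\J_1$, where the Hermitian part
$\J_0$ describes hopping and the anti-Hermitian part $\J_1$ describes pairing.

Symmetries that move $k$ are described by a finite group $\Pi$ acting on the
BZ with a dense set of free orbits. Each $\pi\in\Pi$ comes with a continuous
family of unitary or antiunitary operators $u_\pi(k)$. These normalize $G$,
obey $u_\pi^\dagger\tau u_\pi=\eta_\pi\tau$, and satisfy
$u_\pi(\pi'k)u_{\pi'}(k)\in u_{\pi\pi'}(k)G$. A system is symmetric if
$D(k)\in\J$ and
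\begin{equation}
D(\pi k)=R_\pi(k)D(k):=\eta_\pi u_\pi(k)D(k)u_\pi(k)^{-1}.
\label{eq:equiv}
\end{equation}
The maps $R_\pi(k)$ are isometries of $\J$ that respect $\dagger$ and double
commutators, and $R_\pi(\pi'k)R_{\pi'}(k)=R_{\pi\pi'}(k)$. Magnetic and
nonsymmorphic point operations are included. So are the ten classes of
Ref.~\cite{ZWX}, built from antiunitary $T$ and $C$ that reverse $k$ and from
the unitary $P\in G$, with $\eta_T=1$ and $\eta_C=\eta_P=-1$. The
Bogoliubov-de Gennes (BdG) constraint is a $C$ symmetry. If any symmetry has
$\eta=-1$, gap $j$ is open on the whole BZ exactly when gap $n-j$ is, and we
take $S$ invariant under $j\to n-j$.

To organize the groups $G$, let $\A$ be the real algebra of complex matrices
commuting with every $g\in G$ that has $\eta_g=1$. It is closed under
$\dagger$. It is also closed under $\theta(a)=\tau a\tau$, since
$\tau g\tau=(g^\dagger)^{-1}$ for such $g$. Thus $\A$ is a direct sum of
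matrix algebras $\mathbb F(\nu)$ over $\mathbb F=\R,\C,\Hq$, and $\theta$
preserves a summand or exchanges it with another. We call such a summand or
pair a \emph{sector}. The normal forms of an involution give the ten types in
Tab.~\ref{tab:types}, which is the classical list of graded simple real
algebras \cite{Wall}. All ten occur, as shown in Appendix~\ref{app:B}.

\begin{table*}
\caption{\label{tab:types}The ten types of sector. The last two columns are
derived in Appendix~\ref{app:B}, for $S=\emptyset$ and for groups $G$ in which
every $\eta_g=1$. Here $I_{\nu_+,\nu_-}=\mathbb I_{\nu_+}\oplus(-\mathbb
I_{\nu_-})$, $J$ is the standard real symplectic matrix, and
$\mathrm{Fl}_{\mathbb F}$ is a manifold of flags over $\mathbb F$. The
Bogoliubov group is $\{v:\theta(v^\dagger)v=1\}$. The conditions refer to the
reduced matrices of the sector, without the degeneracy enforced by $G$.}
\begin{tabular}{ccccc}
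\hline
Sector & $\theta$ & Bogoliubov group & Strong stability &
Orbits in $\F$\\
\hline
$\R(\nu)$ & $\Ad I_{\nu_+,\nu_-}$ & $O(\nu_+,\nu_-)$ & Krein gap &
$\mathrm{Fl}_\R\times\mathrm{Fl}_\R$\\
$\C(\nu)$ & $\Ad I_{\nu_+,\nu_-}$ & $U(\nu_+,\nu_-)$ & Krein gap &
$\mathrm{Fl}_\C\times\mathrm{Fl}_\C$\\
$\Hq(\nu)$ & $\Ad I_{\nu_+,\nu_-}$ & $Sp(\nu_+,\nu_-)$ & Krein gap &
$\mathrm{Fl}_\Hq\times\mathrm{Fl}_\Hq$\\
\hline
$\R(\nu)\oplus\R(\nu)$ & exchange & $GL(\nu,\R)$ & simple spectrum &
$O(\nu)/O(1)^\nu$\\
$\R(2\nu)$ & $\Ad J$ & $Sp(2\nu,\R)$ & simple spectrum &
$U(\nu)/U(1)^\nu$\\
\hline
$\C(\nu)\oplus\C(\nu)$ & exchange & $GL(\nu,\C)$ & never & none\\
$\Hq(\nu)\oplus\Hq(\nu)$ & exchange & $GL(\nu,\Hq)$ & never & none\\
$\C(\nu)$ & $a\mapsto a^*$ & $O(\nu,\C)$ & never & none\\
$\C(2\nu)$ & $a\mapsto Ja^*J^{-1}$ & $Sp(2\nu,\C)$ & never & none\\
$\Hq(\nu)$ & $\Ad i$ & $O^*(2\nu)$ & never & none\\
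\hline
\end{tabular}
\end{table*}

\subsection{Decomposition of Hamiltonian\label{sec:flow}}

A pseudo-unitary diagonalization need not exist, so we replace it by the flow
\begin{equation}
\dot D=-[M,D],\quad M=[D,D^\dagger]=\tau H^2\tau-H^2.
\label{eq:flow}
\end{equation}
Equivalently, $\dot H=MH+HM$. It differs from the Brockett-Wegner flow used
for positive bosonic Hamiltonians \cite{BB}, whose generator is linear in $H$.

The right-hand side of Eq.~(\ref{eq:flow}) is a double commutator. The flow
therefore stays in $\J$ and commutes with every $R_\pi(k)$. Its solution is
$D_t=v_tDv_t^{-1}$ with $\dot v=-Mv$ and $v_0=\mathbb I$. Since
$M^\sharp=-M$ and $M$ commutes with $G$, the matrix $v_t$ is a Bogoliubov
transformation commuting with $G$. Cyclicity of the trace gives
\begin{equation}
\frac{d}{dt}\|D\|^2=-2\|M\|^2,\quad
\frac{d}{dt}\|M\|^2=-4\|\dot D\|^2.
\label{eq:mono}
\end{equation}
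By the first identity, the solution exists for all $t\ge0$.

We need a limit that is continuous in $k$, including the points where $v_t$
diverges. This follows from an inequality of the type considered by Neeman
\cite{Neeman},
\begin{equation}
\|[M,D]\|^2\ge c\|M\|^3,\qquad c=4n^{-7/2}.
\label{eq:loj}
\end{equation}
To prove it, let $m_1\ge\dots\ge m_n$ be the eigenvalues of $M\ne0$. As $M$
anticommutes with $\tau$, we have $m_n=-m_1$. Some $j$ therefore satisfies
$m_j-m_{j+1}\ge2m_1/n$. Let $Q$ project onto the first $j$ eigenvectors, and
let $Q'=\mathbb I-Q$. Then $\tr QM\ge m_1$. This is clear if $m_j\ge0$, and
otherwise it follows from $\tr QM=-\sum_{l>j}m_l$. On the other hand,
\begin{equation}
\tr QM=\|QDQ'\|^2-\|Q'DQ\|^2\le\|QDQ'\|^2.
\end{equation}
The entries of $[M,D]$ in the eigenbasis of $M$ are $(m_i-m_l)D_{il}$. Hence
$\|[M,D]\|^2\ge(2m_1/n)^2m_1$, and $m_1\ge\|M\|/\sqrt n$ yields
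Eq.~(\ref{eq:loj}).

Write $m=\|M\|$. While $m>0$, Eqs.~(\ref{eq:mono}) and (\ref{eq:loj}) give
\begin{equation}
\dot m\le-2cm^2,\quad
\frac{d\sqrt m}{dt}=-\frac{\|\dot D\|^2}{m^{3/2}}\le-\sqrt c\,\|\dot D\|.
\end{equation}
The first inequality implies $m\le1/(2ct)$. Integrating the second shows that
$D_t$ converges, with
\begin{equation}
\|D_t-D_\infty\|\le\frac{1}{c\sqrt{2t}}.
\label{eq:rate}
\end{equation}
This bound does not depend on $D$. Thus $(t,D)\mapsto D_t$ is continuous on
$[0,\infty]\times\J$. The limit has $M=0$, so it is normal, and it has the
characteristic polynomial of $D$. A normal matrix is Hermitian exactly when
its spectrum is real. We have proved the following statement.

\medskip\noindent\textbf{(I)} \emph{A symmetric QBS is homotopic to a direct
sum of two single-particle subsystems,
\begin{equation}
H(k)\approx H_\infty(k)=h_0(k)\oplus h_0'(k),
\end{equation}
through symmetric systems with the same frequencies at every $k$, if and only
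if these frequencies are real. The homotopy depends continuously on $H$ and is
constant on systems without pairing.}\medskip

Any condition on the frequencies is respected by this homotopy. Hence gapped,
multi-gap, and nodal real-spectrum systems all have the same homotopy
classification as their number-conserving counterparts with the same
symmetries. Semi-positive definiteness is preserved as well, because
$H_t=(v_t^\dagger)^{-1}Hv_t^{-1}$.

\section{Topological classification\label{sec:top}}

\subsection{Stability criterion\label{sec:crit}}

We call a matrix $D\in\J$ strongly stable if it is an interior point of the
set of matrices in $\J$ with real spectrum. Let $\J^D$ be the space of
elements of $\J$ commuting with $D$. Appendix~\ref{app:A} proves the following
criterion.

\medskip\noindent\textbf{(II)} \emph{A symmetric system is strongly stable if
and only if every $D(k)$ is. A matrix $D\in\J$ is strongly stable if and only
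if its spectrum is real and
\begin{equation}
\tr Y^2>0\quad\text{for all nonzero }Y\in\J^D.
\label{eq:crit}
\end{equation}
In that case $D$ is diagonalizable.}\medskip

For $x\in\J_0$, the space $\J^x$ is closed under $\dagger$. The form
$\tr Y^2$ is positive on $\J_0$ and negative on $\J_1$, and these spaces are
orthogonal. Thus $x$ is strongly stable exactly when no nonzero element of
$\J_1$ commutes with it. The operator $Y\mapsto[x,[x,Y]]$ on $\J_1$ is
symmetric with quadratic form $\|[x,Y]\|^2$, so the condition reads
\begin{equation}
\Delta(x):=\det\big([x,[x,\cdot\,]]\big|_{\J_1}\big)>0.
\end{equation}
We set $\Delta=1$ if $\J_1=0$.

The flow (\ref{eq:flow}) preserves strong stability at finite $t$, since
conjugation by $v_t$ preserves $\J$. It also does so in the limit. Let $D$ be
strongly stable, and let $Q_\omega(t)$ be the spectral projectors of $D_t$.
They are fixed real polynomials in $D_t$ and converge to the spectral
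projectors of $D_\infty$. For $Y\in\J^{D_\infty}$, the matrices
$\sum_\omega Q_\omega(t)YQ_\omega(t)$ belong to $\J^{D_t}$ and converge to
$Y$. Hence $\tr Y^2\ge0$, which excludes a nonzero $Y\in\J_1$. Conversely, if
$D_\infty$ is strongly stable, so is $D_t$ for large $t$, and so is $D$.

The strongly stable matrices with the gaps $S$ therefore retract onto
\begin{equation}
\Omega=\{x\in\J_0:\ \Delta(x)>0,\ \omega_j<\omega_{j+1}\ \text{for }j\in S\}.
\end{equation}

\subsection{Homotopic property}

We now flatten the bands without leaving $\Omega$. Define
\begin{equation}
F(x)=\|x\|^2-\log\Delta(x)-\sum_{j\in S}\sum_{i\le j<l}
\log(\omega_l-\omega_i).
\end{equation}
For each $j\in S$, the product of the differences $\omega_l-\omega_i$ is the
resultant of the characteristic polynomials below and above an open gap. Thus
$F$ is smooth on $\Omega$. Let $\F$ be its set of critical points, and let
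$\mathcal U$ be the compact group of unitary matrices commuting with $\tau$
and $G$. The function $F$ is invariant under conjugation by $\mathcal U$ and
under all $R_\pi(k)$. Its gradient flow commutes with both.

We first reduce this flow to diagonal matrices. Choose a maximal commutative
subspace $\mathfrak a\subset\J_0$. In a common eigenbasis, its elements have
real eigenvalues $\lambda_i(x)$ that are linear in $x$. Call
$x\in\mathfrak a$ generic if $\lambda_i(x)=\lambda_l(x)$ holds only when
$\lambda_i=\lambda_l$ identically. Generic elements are dense in
$\mathfrak a$. By maximality, any element of $\J_0$ commuting with a generic
$x$ lies in $\mathfrak a$. For $x,y\in\J_0$, the commutator $Z=[y,x]$ belongs
to the Lie algebra of $\mathcal U$, and
\begin{equation}
\tr(x[Z,y])=-\|[y,x]\|^2.
\label{eq:hunt}
\end{equation}

This identity has two consequences. First, take a generic $x$ and maximize
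$\tr(xuyu^\dagger)$ over $u\in\mathcal U$, as in Hunt's argument \cite{Hunt}.
At the maximum, Eq.~(\ref{eq:hunt}) shows that $uyu^\dagger$ commutes with
$x$. So every $y\in\J_0$ is conjugate under $\mathcal U$ to an element of
$\mathfrak a$. Second, invariance of $F$ gives $\tr(\nabla F(y)[Z,y])=0$ for
all $Z$ in the Lie algebra, and Eq.~(\ref{eq:hunt}) yields
$[\nabla F(y),y]=0$. Hence $\nabla F(y)\in\mathfrak a$ for generic
$y\in\Omega\cap\mathfrak a$, and by continuity for all
$y\in\Omega\cap\mathfrak a$.

Next, we compute $F$ on $\mathfrak a$. The symmetric operators
$[x,[x,\cdot\,]]$ with $x\in\mathfrak a$ commute, so they have a common
eigenbasis in $\J_1$. A common eigenvector has some nonzero matrix entry
$(i,l)$, and its eigenvalue is then $(\lambda_i(x)-\lambda_l(x))^2$.
Therefore
\begin{equation}
\Delta(x)=\prod_\beta\beta(x)^2,\qquad x\in\mathfrak a,
\end{equation}
for finitely many linear forms $\beta$. Fix the sign of each $\beta$, and fix
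the set of the $j$ lowest $\lambda_i$ for each $j\in S$. These choices split
$\Omega\cap\mathfrak a$ into finitely many open convex cones $\Gamma$. On each
of them,
\begin{equation}
F(x)=\|x\|^2-\sum_\ell\log\ell(x),
\end{equation}
where the linear forms $\ell$, listed with repetitions, are those whose
positivity defines $\Gamma$.

The Hessian of this function is at least $2$, and its sublevel sets are
compact in $\Gamma$. It thus has a unique critical point $x_\Gamma$, its
minimum. The solution of $\dot x=-\nabla F(x)$ stays in $\Gamma$ for all
$t\ge0$ and satisfies
\begin{equation}
\|x_t-x_\Gamma\|\le e^{-2t}\|x_0-x_\Gamma\|.
\end{equation}
Conjugating by $\mathcal U$, we conclude that the flow converges on all of
$\Omega$, uniformly on bounded subsets. It is therefore a deformation
retraction of $\Omega$ onto
\begin{equation}
\F=\bigcup_\Gamma\{ux_\Gamma u^\dagger:\ u\in\mathcal U\}.
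\label{eq:F}
\end{equation}
Each orbit here is a flag manifold, in the sense that its points are the
possible families of eigenspaces of a matrix with fixed eigenvalues.

We apply the two retractions in succession at every $k$. Both preserve
Eq.~(\ref{eq:equiv}), and by (II) they preserve strong stability of the
system. This proves our main result.

\medskip\noindent\textbf{(III)} \emph{For all symmetries $(G,\Pi)$, all band
numbers, and all gaps $S$, the space of strongly stable systems deformation
retracts onto the space of continuous maps $f:\mathrm{BZ}\to\F$ with
$f(\pi k)=R_\pi(k)f(k)$. In particular,
\begin{equation}
\{\text{phases}\}=[\mathrm{BZ},\F]_\Pi,
\label{eq:main}
\end{equation}
the set of equivariant homotopy classes of such maps. Every phase contains a
flat-band system without pairing.}\medskip

No auxiliary bands are added in Eq.~(\ref{eq:main}), so it includes fragile
and Hopf-type invariants. It also applies to finite-range models whenever
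$\Pi$ acts linearly on the torus and the $u_\pi(k)$ are trigonometric
polynomials. Indeed, Fourier approximation followed by averaging over $\Pi$
shows that finite-range symmetric systems are dense. Each phase is open, so it
contains such systems. A path between two of them can be replaced by a polygon
in the same phase with finite-range vertices.

\subsection{Topological invariants}

Suppose first that $S=\emptyset$ and that every $g\in G$ has $\eta_g=1$. Then
$\F$ is a product over sectors, and its factors are listed in
Tab.~\ref{tab:types}. A single sector of one of the last five types rules out
strong stability.

In the first three types, bands of opposite Krein signature must not meet. We
list the frequencies in increasing order, and cut the list at each change of
signature and, if $S\neq\emptyset$, at each prescribed gap. We call the pieces
\emph{clusters}, and the sequence of their signs and sizes the \emph{word}.
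There is one orbit for each word, and its points are the two flags formed by
the positive and by the negative clusters.

In the fourth and fifth types, strong stability by itself separates all bands
of the sector. For trivial $\Pi$ and $\mathrm{BZ}=S^d$, the phases follow from
the homotopy of complete flag manifolds. In type $GL(2,\R)$ we have
$\F\cong S^1$, which gives a $\Z$ classification for $d=1$. In type
$GL(\nu,\R)$ with $\nu\ge3$, we have $\F=Spin(\nu)/\mathcal Q_\nu$. The group
$\mathcal Q_\nu$ consists of the $2^\nu$ signed products of an even number of
distinct Clifford generators. Its center has two elements for odd $\nu$ and
four for even $\nu$, and every other conjugacy class is a pair $\pm e$. The
one-dimensional phases correspond to conjugacy classes, so their number is
\begin{equation}
2^{\nu-1}+1\ \ (\nu\text{ odd}),\qquad2^{\nu-1}+2\ \ (\nu\text{ even}).
\end{equation}
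In type $Sp(2\nu,\R)$ with $\nu\ge2$, the space $\F$ is simply connected. The
phases form $\Z^{\nu-1}$ for $d=2$ and $\Z$ for $d=3$. These charges are known
for band structures in which all gaps are imposed \cite{Wu,Yang}. Here no gap
is imposed, and the gaps are a consequence of stability.

We finally return to the ten classes of Ref.~\cite{ZWX}, with $N,N'\ge1$. In
all of them, strong stability is equivalent to a Krein gap at every $k$
(Appendix~\ref{app:B}). The word is then independent of $k$. Suppose it has
$p$ positive and $q$ negative clusters. By (III), a phase is a word together
with a homotopy class of orthogonal decompositions
\begin{equation}
\mathrm{BZ}\times\C^N=\bigoplus_{a=1}^pE_a,\quad
\mathrm{BZ}\times\C^{N'}=\bigoplus_{b=1}^qE_b'
\label{eq:bundles}
\end{equation}
into subbundles, which are $T$-invariant when $T$ is present. A symmetry $C$
or $P$ requires the word to be its own mirror image with signs reversed, and
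it determines the second decomposition from the first.

If trivial bands may be added to each cluster, the invariants reduce to the
K-classes of the bundles, subject to one sum rule per decomposition. This
gives Tab.~\ref{tab:ten}. The characteristic numbers are the usual Chern
numbers and $\Z_2$ indices of the clusters. A positive Hamiltonian with the
excitation gap of Ref.~\cite{ZWX} has the signs $(-,-,+,+)$. Then $p=q=2$, and
Tab.~\ref{tab:ten} reproduces the table of that work.

\begin{table*}
\caption{\label{tab:ten}Strongly stable phases on $S^d$, up to the addition of
trivial bands, for a fixed sequence of $p$ positive and $q$ negative clusters.
The class labels are those of Ref.~\cite{ZWX}. The table has period 8 in
$d\ge1$.}
\begin{tabular}{ccccccccccc}
\hline
Class & $T^2$ & $r$ & $d=1$ & 2 & 3 & 4 & 5 & 6 & 7 & 8\\
\hline
C & absent & $p+q-2$ & 0 & $\Z^r$ & 0 & $\Z^r$ & 0 & $\Z^r$ & 0 & $\Z^r$\\
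CI, CII, CIII & absent & $p-1$ & 0 & $\Z^r$ & 0 & $\Z^r$ & 0 & $\Z^r$ & 0 &
$\Z^r$\\
R & $+$ & $p+q-2$ & 0 & 0 & 0 & $\Z^r$ & 0 & $\Z_2^r$ & $\Z_2^r$ & $\Z^r$\\
RI, RII & $+$ & $p-1$ & 0 & 0 & 0 & $\Z^r$ & 0 & $\Z_2^r$ & $\Z_2^r$ &
$\Z^r$\\
H & $-$ & $p+q-2$ & 0 & $\Z_2^r$ & $\Z_2^r$ & $\Z^r$ & 0 & 0 & 0 & $\Z^r$\\
HI, HII & $-$ & $p-1$ & 0 & $\Z_2^r$ & $\Z_2^r$ & $\Z^r$ & 0 & 0 & 0 &
$\Z^r$\\
\hline
\end{tabular}
\end{table*}

\section{Zero modes and stability-protected phases\label{sec:exam}}

\subsection{Zero-mode models}

A free-particle mode has $H=a(\mathbb I+\sigma^1)$ with $a>0$. Its dynamical
matrix is nonzero and nilpotent, so no Bogoliubov transformation removes the
pairing. Equation~(\ref{eq:flow}) becomes $\dot a=-8a^3$, with solution
$a_t=(a_0^{-2}+16t)^{-1/2}$. The power of $t$ in Eq.~(\ref{eq:rate}) is
therefore optimal.

Statement (I) cannot be obtained by taking a limit in the formula
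$H=e^{-W}H_0e^{-W}$ of Ref.~\cite{ZWX}, even for diagonalizable zero modes.
Let $\tau=\mathrm{diag}(1,1,-1)$, and let $B_{i3}(s)$ be the boost of rapidity
$s$ in the $(i,3)$ plane. For fixed $\rho\ne0$, set $V=B_{13}(\rho)B_{23}(s)$
and
\begin{equation}
H_{\epsilon,s}=(V^\dagger)^{-1}\mathrm{diag}(1,\epsilon,\epsilon)V^{-1}.
\end{equation}
As $\epsilon\to0$, this tends to $\tau zz^\dagger\tau$ with
$z=(\cosh\rho,0,\sinh\rho)^T$, independently of $s$. The factor $e^W$ is the
pure boost taking the third basis vector to the third column of $V$. The
matrix $H_0$ thus tends to the projector onto
\begin{equation}
e^{-W}z=\frac{(\cosh\rho+\cosh s,\,-\sinh\rho\sinh s,\,0)^T}
{1+\cosh\rho\cosh s},
\end{equation}
which depends on $s$. Taking $\epsilon=k^2$ and $s=\mathrm{sgn}\,k$ near $k=0$
gives a continuous semi-positive $H(k)$ whose $H_0(k)$ jumps. This does not
affect the table of Ref.~\cite{ZWX}, but it shows why a different construction
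is needed. The matrix $H_\infty(k)$ is continuous by Eq.~(\ref{eq:rate}).

\subsection{$\Z$-type models}

Consider a 2D BdG system with hopping block
$\mu\mathbb I+\boldsymbol l(k)\cdot\boldsymbol\sigma$, where
\begin{equation}
\boldsymbol l=(\sin k_1,\ \sin k_2,\ m+\cos k_1+\cos k_2)
\end{equation}
and $0<\mu<\min_k|\boldsymbol l|$. Without pairing, the positive-signature
frequencies are $\mu\pm|\boldsymbol l|$ and the negative-signature ones are
$-\mu\mp|\boldsymbol l|$. The signs are ordered as $(-,+,-,+)$, so $p=2$ even
though $S=\emptyset$. Weak pairing leaves the system in the same phase. The
Chern number of the lower positive cluster can change only at a system that
some arbitrarily weak symmetric perturbation makes exponentially unstable.

A 1D example needs symmetries beyond Tab.~\ref{tab:ten}. Let
$\tau=\sigma^3\otimes\mathbb I_\nu$. Let $G$ be generated by phases, by the
two-mode squeezing $e^{s\sigma^1}\otimes\mathbb I_\nu$, and by complex
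conjugation, which represents time reversal combined with inversion. The
symmetric Hamiltonians are
\begin{equation}
H(k)=\begin{pmatrix}A(k)&B(k)\\-B(k)&-A(k)\end{pmatrix},
\end{equation}
with $A$ real symmetric and $B$ real antisymmetric. This is the doubling used
in Ref.~\cite{WC} to realize non-Hermitian dynamics. The type is $GL(\nu,\R)$,
and $D$ is similar to $(A+B)\oplus(A+B)^T$. Every real frequency of a
diagonalizable $D$ carries both Krein signatures. Nevertheless, the system is
strongly stable exactly when $A+B$ has distinct real eigenvalues at all $k$.

For $\nu=2$, take $B=i\delta\sigma^2$ and
$A=\mu(k)\mathbb I+(m+\cos k)\sigma^3+\sin k\,\sigma^1$. Then
\begin{equation}
\omega_\pm=\mu(k)\pm\sqrt{(m+\cos k)^2+\sin^2k-\delta^2}.
\end{equation}
The chain is strongly stable exactly when $\big||m|-1\big|>|\delta|$. Its
invariant is the winding number of $(m+\cos k,\sin k)$, which is $1$ for
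$|m|<1-|\delta|$ and $0$ for $|m|>1+|\delta|$. For $\delta\ne0$, these phases
are separated by a window of complex frequencies. The function $\mu(k)$ is
arbitrary, so no fixed frequency need lie between the two bands.

\section{Conclusions\label{sec:conc}}

We have shown that the decomposition of a QBS into two single-particle
subsystems holds at fixed spectrum whenever that spectrum is real. We have
also classified the strongly stable systems, at fixed band number and with
crystalline and squeezing symmetries, by equivariant maps to flag manifolds.
The classification contains the positive case and adds phases protected by
stability alone, including non-Abelian phases in one dimension.

Our results concern the translation-invariant bulk and groups with
$G^\dagger=G$. We have tabulated $\F$ for the ten classes of Ref.~\cite{ZWX}
and for all $G$ without frequency-reversing elements. In the other cases it is
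determined by Eq.~(\ref{eq:F}). Disorder, periodic driving, and the stability
of boundaries are left for future work.

\appendix

\section{Stability criterion\label{app:A}}

We prove (II), starting with a single $D\in\J$ with real spectrum. Its
spectral projectors $Q_\omega$ are real polynomials in $D$. Hence
$Q_\omega^\sharp=Q_\omega$ and $gQ_\omega g^{-1}=Q_{\eta_g\omega}$. It follows
that $\mathcal E(Y)=\sum_\omega Q_\omega YQ_\omega$ maps $\J$ to itself. It
also follows that $D_s=\sum_\omega\omega Q_\omega$ and the nilpotent part
$L=D-D_s$ lie in $\J$. Note that $\tr Y^2$ is real on $\J$, and that
$\tr Y^2<0$ forces a nonreal eigenvalue.

\emph{Necessity.} Suppose $L\ne0$, and set $Y=-\mathcal E(L^\dagger)\in\J$.
Since $\mathcal E(L)=L$,
\begin{equation}
\tr(L+\epsilon Y)^2=-2\epsilon\|L\|^2+O(\epsilon^2)<0
\end{equation}
for small $\epsilon>0$. The matrix $L+\epsilon Y$ commutes with $D_s$, so
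$D+\epsilon Y$ has a nonreal eigenvalue. Thus strongly stable matrices are
diagonalizable.

Now let $D$ be strongly stable, and suppose that a nonzero $Y\in\J^D$ has
$\tr Y^2\le0$. Then $Y$ either has a nonreal eigenvalue or is nilpotent. For
every $\epsilon\ne0$, the matrix $D+\epsilon Y$ has a nonreal eigenvalue in
the first case and is not diagonalizable in the second. Both contradict the
openness of the strongly stable set.

\emph{Sufficiency.} Assume Eq.~(\ref{eq:crit}). Since $L\in\J^D$ and
$\tr L^2=0$, we have $L=0$. Suppose some $Y\in\J^D$ had a nonreal eigenvalue
$\lambda$. Lagrange interpolation on the eigenvalues of $Y$ and $-Y$ gives a
real odd polynomial $\chi$ with
\begin{equation}
\chi(\lambda)=\chi(-\lambda^*)=i,\quad\chi(\lambda^*)=\chi(-\lambda)=-i,
\end{equation}
which vanishes at the other points. Then $\chi(Y)\in\J^D$ and
$\tr\chi(Y)^2<0$, a contradiction. So every $Y\in\J^D$ has real spectrum, and
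so does $D+Y$.

Let $\mathfrak h$ be the space of matrices $Z=-Z^\sharp$ commuting with $G$.
Consider
\begin{equation}
\mathfrak h\times\J^D\to\J,\quad(Z,Y)\mapsto e^Z(D+Y)e^{-Z}.
\end{equation}
Its derivative at the origin is $[Z,D]+Y$. Any $B\in\J$ has this form, with
$Y=\mathcal E(B)$ and
\begin{equation}
Z=\sum_{\omega\ne\omega'}\frac{Q_\omega BQ_{\omega'}}{\omega'-\omega}
\in\mathfrak h.
\end{equation}
By the submersion theorem, the image contains a neighborhood of $D$. All
matrices in the image have real spectrum, so $D$ is strongly stable.

\emph{Families.} If every $D(k)$ is strongly stable, so is the system, by
compactness of the BZ. Conversely, suppose $D(k_0)$ is not. Given
$\epsilon>0$, choose $D'\in\J$ with a nonreal eigenvalue and
$\|D'-D(k_0)\|<\epsilon$. Choose $k_1$ with a free $\Pi$-orbit and
$\|D(k_1)-D(k_0)\|<\epsilon$. Multiply $D'-D(k_1)$ by a bump function that
equals $1$ at $k_1$, takes values in $[0,1]$, and has a support with pairwise
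disjoint translates. Extend the result to the translates by
Eq.~(\ref{eq:equiv}). This is a symmetric perturbation of norm below
$2\epsilon$ that produces a nonreal frequency at $k_1$.

\section{Classification tables\label{app:B}}

\emph{Sectors.} On a single summand, $\theta$ is either conjugation by a
unitary with scalar square, or it is antilinear on $\C(\nu)$. In the first
case the unitary can be taken to be $I_{\nu_+,\nu_-}$, or $J$ over $\R$, or
$i$ over $\Hq$. In the second case $\theta$ defines a real or a quaternionic
structure. Together with the three exchange cases, this gives the ten rows of
Tab.~\ref{tab:types}.

To realize a given $(\A,\theta)$, let $\A$ act by left multiplication on
$\A\otimes_\R\C$, with the inner product of the regular trace and
$\tau=\theta\otimes1$. Let $G$ consist of all linear and antilinear $g$ that
commute with $\A$ and obey $g^\dagger\tau g=\tau$. Then $G^\dagger=G$. The
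linear commutant of $\A$ is closed under $\sharp$, so it is the complex span
of the Lie algebra of $G$. By the double commutant theorem, the matrices
commuting with the linear part of $G$ form $\A\otimes_\R\C$. Since $G$
contains complex conjugation, its commutant is $\A$.

\emph{Orbits.} If every $\eta_g=1$, then $\J_0$ consists of the $\theta$-even
Hermitian elements of $\A$, and $\J_1$ of the $\theta$-odd anti-Hermitian
ones. We test in each sector whether a nonzero $Y\in\J_1$ commutes with
$x\in\J_0$.

In the first three rows, $x=x_+\oplus x_-$, and $Y$ has off-diagonal blocks
$y$ and $-y^\dagger$. The equation $x_+y=yx_-$ has a nonzero solution exactly
when $x_+$ and $x_-$ share an eigenvalue. The absence of such an eigenvalue is
the Krein gap. With $\mathfrak a$ diagonal, a cone $\Gamma$ is an ordered
partition of the indices into clusters. Permutations inside a cluster preserve
$\Gamma$ and $F$. The unique minimum $x_\Gamma$ is therefore constant on each
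cluster, and it takes different values on different clusters. Its orbit is the
stated product of flag manifolds.

In the fourth row, $x=(s,s)$ and $Y=(y,-y)$, with $s$ real symmetric and $y$
real antisymmetric. In the fifth row, $x$ is a complex Hermitian matrix $s$
acting on $\R^{2\nu}=\C^\nu$, and $Y$ is the map $z\mapsto yz^*$ with $y$
complex antisymmetric. In both cases we diagonalize $s$, and the condition
becomes $(s_i-s_l)y_{il}=0$ for $i\ne l$. A nonzero solution exists exactly
when $s$ has a repeated eigenvalue. The orbits are the complete real and
complex flag manifolds.

In the last five rows, $\mathcal U$ brings $x$ to real diagonal form. It then
commutes with $Y=(i,-i)$ in rows six and seven, with $Y=i$ in rows eight and
nine, and with the quaternion unit $Y=j$ in row ten. Each of these lies in
$\J_1$.

\emph{Frequency-reversing symmetries.} Suppose some $g\in G$ has $\eta_g=-1$,
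and let $Q_\omega$ be the spectral projectors of $x\in\J_0$. Then $x$ is
strongly stable if and only if $Q_0\J_1Q_0=0$ and no algebra
$Q_\omega\A Q_\omega$ with $\omega\ne0$ contains a nonzero $\theta$-odd
anti-Hermitian element. Indeed, such an element $Y$ gives
$Y-gYg^{-1}\in\J^x$, whose square has trace $2\tr Y^2<0$. Conversely, a
nonzero element of $\J_1$ commuting with $x$ has a nonzero block at some
frequency. The conditions of Tab.~\ref{tab:types} thus continue to hold at all
nonzero frequencies.

\emph{The ten classes.} Without $P$, the group $G$ consists of phases and the
second row of Tab.~\ref{tab:types} applies. With $P$, normalized so that
$P^2=\mathbb I$, the Krein gap is required at every $\omega\ne0$. A zero
frequency would carry both signatures, and it is excluded because
$\tau PQ_0\in Q_0\J_1Q_0$. In a basis with $P=\sigma^1\otimes\mathbb I$, we
have $x=h\oplus(-h)$ and $\mathcal U=U(N)$. The permutation argument above
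then shows that each orbit is the manifold of cluster flags of $h$. A $C$
symmetry fixes the negative clusters at $-k$ in terms of the positive clusters
at $k$. This proves the description in Eq.~(\ref{eq:bundles}).

It remains to pass to K-theory. Homotopic decompositions have isomorphic
summands. Conversely, suppose $E_a\cong\tilde E_a$ for all $a$, compatibly
with $T$. The isomorphisms can be chosen unitary, and they combine into a
$T$-symmetric unitary $u(k)$ on $\C^N$. Add $N$ trivial bands to the first
cluster. Then $u\oplus u^{-1}$ maps one decomposition to the other. It is
joined to the identity by the $T$-symmetric path
\begin{equation}
(u\oplus\mathbb I)\,O_\varphi\,(u^{-1}\oplus\mathbb I)\,O_\varphi^{-1},
\quad0\le\varphi\le\pi/2,
\end{equation}
where $O_\varphi$ is the real rotation mixing the two copies of $\C^N$.

The reduced K-classes of the $E_a$ are therefore complete invariants up to
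trivial bands. They sum to zero. Any $p-1$ of them can be prescribed, because
every bundle has a complement in a trivial bundle. The classification is thus
$\tilde K^{p-1}\oplus\tilde K^{q-1}$, or $\tilde K^{p-1}$ in the presence of
$C$ or $P$. Here $\tilde K$ is the reduced K-group of complex, Real, or
Quaternionic bundles on the BZ. On $S^d$ with the involution $k\to-k$, these
groups are the class A, AI, and AII entries of the periodic table
\cite{Kitaev}, which gives Tab.~\ref{tab:ten}.

\end{document}
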